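\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\bR}{{\mathbf R}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\iy}{\infty}
\newcommand{\eop}{$\;\:\square$}

\begin{document}
\begin{center}
{\Large \bf Minimal vectors of lattices from\\[0.5ex] tight equiangular frames}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} The integer span of a unit tight equiangular $(k,n)$ frame with rational cosine $1/\al$ is a lattice. B\"ottcher and Fukshansky conjectured that its minimal vectors are the frame vectors and their negatives. We show that this is true for $k\le 12$ and false for $k=13$. For $\al>7$ the minimal distance is at least $2/\sqrt{\al}$, and this bound is attained in infinitely many dimensions by lattices with only two minimal vectors. On the other hand, we prove the conjecture for all maximal frames and for all doubly transitive frames outside one family of Ree type, for which we show that the frame vectors are minimal. In particular, the conjecture holds for all rational Paley $(k,2k)$ frames.
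\end{quote}

\section{Introduction}

Let $f_1,\ldots,f_n$ be the columns of a real $k\times n$ matrix $G$, where $2\le k<n$. We call $G$ a unit tight equiangular $(k,n)$ frame, or briefly a frame, if
\[GG'=\frac nk I,\qquad G'G=I+\frac1\al C,\qquad \al=\sqrt{\frac{k(n-1)}{n-k}},\]
where $C$ has zeros on the diagonal and $\pm1$ off it. With this value of $\al$, the first equality is a consequence of the second~\cite{Stroh}. Put $\La(G)={\rm span}_\bZ\{f_1,\ldots,f_n\}$. This paper is about the following question.

\medskip
{\em If $\La(G)$ is a lattice, are $\pm f_1,\ldots,\pm f_n$ its shortest nonzero vectors?}

\medskip
The question goes back to B\"ottcher, Fukshansky, Garcia, Maharaj, and Needell~\cite{BFGMN}. They proved that $\La(G)$ can be a lattice only if $\al$ is rational, that the answer is yes for $n=k+1$, that infinitely many $(k,2k)$ frames generate lattices, and that the lattice of the $(7,28)$ frame is extreme. With the help of a computer they also obtained the answer yes for certain $(5,10)$, $(6,16)$, $(7,28)$, and $(13,26)$ frames. The $(25,50)$ case was left open.

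\medskip
B\"ottcher and Fukshansky~\cite{BF} then observed that every frame with rational $\al$ generates a lattice of minimal distance at least $1/\sqrt\al$, and they conjectured that the answer is always yes. They showed that a frame with $n=k(k+1)/2$ and $k>3$ gives an extreme lattice provided the frame vectors are minimal, and they verified this hypothesis for the $(23,276)$ frame. Fukshansky, Needell, Park, and Xin~\cite{FNPX} proved that lattices of rational irreducible group frames are strongly eutactic, by an argument that does not locate the minimal vectors. To our knowledge, the $(k,k+1)$ frames have been the only infinite family for which the question was answered.

\medskip
We disprove the conjecture, find the first dimension in which it fails, and determine how short the lattice vectors can be. We also answer the question affirmatively for several infinite families. No computer calculations are used.

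\section{Main results}

For a lattice $\cL\subset\bR^k$, let $d(\cL)$ be the least length of a nonzero vector and let $S(\cL)$ be the set of vectors of this length. The lattice is well-rounded if $S(\cL)$ spans $\bR^k$, strongly eutactic if $\sum_{x\in S(\cL)}xx'$ is a multiple of $I$, and perfect if these matrices $xx'$ span all symmetric matrices. By Voronoi's theorem, a perfect and strongly eutactic lattice is extreme, that is, a local maximum of the packing density.

\medskip
A frame is called rational if $\al$ is rational. We say that a rational frame has property (M) if
\[S(\La(G))=\{\pm f_1,\ldots,\pm f_n\}.\]
By tightness, (M) implies strong eutaxy~\cite{BFGMN}. The conjecture of~\cite{BF} is that every rational frame has property (M).

\begin{thm}\label{A}
{\rm (a)} Every rational frame with $k\le12$ has property {\rm (M)}. There is a $(13,26)$ frame $G$ such that $d(\La(G))=2/\sqrt5$ and $\La(G)$ is not well-rounded.

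\medskip
{\rm (b)} Every rational frame with $\al>7$ satisfies $d(\La(G))\ge 2/\sqrt\al$. For each $m\ge4$ there is a $(2^{m-1}(2^m-1),4^m)$ frame, with $\al=2^m-1$, for which equality holds and $S(\La(G))$ consists of exactly two vectors.
\end{thm}

Thus the lattice of a frame need not be eutactic and need not have a basis of minimal vectors.

\medskip
A frame is called doubly transitive if the orthogonal maps that permute the lines $\bR f_j$ act doubly transitively on them. The complement of a $(k,n)$ frame with $n>k+1$ is the $(n-k,n)$ frame that has $-C$ in place of $C$. By Taylor's classification~\cite{T92} (see also Section~2 of~\cite{IM}), a doubly transitive frame with $n>k+1$ is, up to isometry, order, signs, and complement, one of the following.
\begin{itemize}
\item[(T1)] The Paley frame over $\bF_Q$, $Q\equiv1\bmod4$, with $n=2k=Q+1$ and $\al=\sqrt Q$.
\item[(T2)] A frame from a quadric over $\bF_2$, with $n=4^m$ or $n=2^{m-1}(2^m\pm1)$.
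\item[(T3)] The $(22,176)$ frame of the Higman--Sims group or the $(23,276)$ frame of the third Conway group.
\item[(T4)] The $(q^2-q+1,q^3+1)$ frame of the unitary group ${\rm PSU}_3(q)$, $q\ge5$ odd, or of the Ree group ${}^2G_2(q)$, $q=3^{2m+1}\ge27$.
\end{itemize}
For the constructions and their symmetry groups we refer to~\cite{T77,BvM}.

\begin{thm}\label{B}
{\rm (a)} Every rational doubly transitive frame satisfies $d(\La(G))=1$. All these frames have property {\rm (M)}, with the possible exception of the $(q^2-q+1,q^3+1)$ frames of the Ree groups with $q\ge27$.

\medskip
{\rm (b)} For every odd prime power $q$, the Paley $(k,2k)$ frame with $2k=q^2+1$ has property {\rm (M)}. If $q=p$ is a prime, then $\La(G)$ has a basis of minimal vectors, and the volume of a fundamental domain is
\[\det\La(G)=2^{(p^2-1)/4}\,p^{-(p+1)^2/8}.\]

{\rm (c)} Every frame with $n=k(k+1)/2$ and $k>3$ has property {\rm (M)}, and its lattice is perfect, strongly eutactic, and extreme.
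\end{thm}

\begin{rem}{\rm Part (c) removes the hypothesis $d(\La(G))=1$ from Theorem~4 of~\cite{BF}. For $p=3$ and $p=5$, part (b) gives the volumes $4/9$ and $2^6/5^{9/2}$ found in~\cite{BFGMN}. For $p=7$ it settles, for the Paley frame, the two questions left open in Table~1 of that paper. The volume is $2^{12}/7^8\approx0.00071052$, which agrees with the numerical value given there and corrects the closed form in the arXiv version. We do not know whether the excepted Ree lattices have minimal vectors other than $\pm f_j$, nor whether the Paley lattices have bases of minimal vectors when $q$ is not prime.}
\end{rem}

\section{Parity of the lattice vectors}

Let $G$ be a rational frame. The case $n=k+1$ is covered by Theorem~5.1 of~\cite{BFGMN}, so we assume from now on that $n>k+1$. Put $\be=(n-1)/\al$. Then $\al$ and $\be$ are odd integers, both at least $3$. This is proved in~\cite{Sus} for $n\ne2k$, even without assuming rationality, and for $n=2k$ it follows from $\al^2=\be^2=2k-1$. We have $\al+\be=n\al/k$, whence
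\begin{equation}
\frac k\al=\frac{\al\be+1}{\al+\be},\qquad k-1=\frac{\be(\al^2-1)}{\al+\be}.\label{par}
\end{equation}
Both expressions increase with $\al$ and with $\be$. Passing to the complement interchanges $\al$ and $\be$.

\medskip
We work with $v_j=\sqrt\al f_j$ and $L=\sqrt\al\,\La(G)$. The Gram matrix $\al I+C$ of the $v_j$ has the eigenvalues $0$ and $\al+\be$. Throughout the paper, for $x=\sum c_jv_j\in L$ with $c\in\bZ^n$, we write
\[N=\|x\|^2,\qquad y_j=(x,v_j),\qquad y=(\al I+C)c.\]
Then
\begin{equation}
Cy=\be y,\qquad \sum_j y_j^2=(\al+\be)N.\label{tight}
\end{equation}
We call $x$ even or odd according to the parity of $N$. The use of parity together with moment identities is borrowed from the work of Bannai, Munemasa, and Venkov~\cite{BMV} on tight spherical designs.

\begin{lem}\label{basic}
{\rm (i)} If $x$ is even, then all $y_j$ are even and $N\equiv0\bmod4$.

{\rm (ii)} If $x$ is odd, then all $y_j$ are odd, $N\equiv\al\bmod4$, and $N\ge k/\al$.

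{\rm (iii)} If $N=\al$, then $\sum_j(y_j^2-1)=\al^2-1$. If in addition $|y_j|\ge\al$ for some $j$, then $x=\pm v_j$.

{\rm (iv)} If $G$ has property {\rm (M)} and some of its columns form a frame $G_0$ in their span, then $G_0$ has property {\rm (M)}.
\end{lem}

{\em Proof.} The matrix $\al I+C$ is symmetric with odd entries. Hence $y_j\equiv\sum c_i\bmod2$ and $N\equiv\al(\sum c_i)^2\bmod4$. For odd $x$, (\ref{tight}) gives $(\al+\be)N\ge n$. This proves (i) and (ii). Part (iii) follows from (\ref{tight}) and the Cauchy--Schwarz inequality.

For (iv) it suffices to show that no other column of $G$ lies in the span of $G_0$. Let $G_0$ have $n_0$ columns. The sum of $(f,f_i)^2$ over these columns is $1+(n_0-1)/\al^2$ for every unit vector $f$ in their span, while it is $n_0/\al^2$ for every other column $f$ of $G$. \eop

\bigskip
{\em Proof of the inequality in Theorem \ref{A}(b).} Let $\al\ge9$ and $x\ne0$. We must show that $N\ge4$, and by Lemma~\ref{basic} we may suppose that $x$ is odd. If $\be\ge5$, then $N\ge k/\al\ge46/14>3$. If $\be=3$, then (\ref{par}) shows that $\al+3$ divides $24$, so $\al\in\{9,21\}$. In that case $N\equiv1\bmod4$ and $N\ge k/\al>1$, so $N\ge5$. \eop

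\bigskip
{\em Proof of Theorem \ref{B}(c).} Since $n>2k$, the frame is rational. We have $k=\al^2-2$ and $\al+\be=\al(\al^2-1)/2$. With respect to the trace inner product, the matrices $v_jv_j'$ have the invertible Gram matrix $(\al^2-1)I+J$, where $J$ is the all-ones matrix. They therefore form a basis of the symmetric matrices, and it remains to prove (M).

Let $x\neq 0$ and write $xx'=\sum b_jv_jv_j'$. Taking traces gives $N=\al\sum b_j$. Taking inner products with $v_jv_j'$ and with $xx'$ gives $y_j^2=(\al^2-1)b_j+N/\al$ and $N^2=\sum b_jy_j^2$. Together with (\ref{tight}) this yields
\[\sum y_j^2=\tfrac12\al(\al^2-1)N,\qquad \sum y_j^4=\tfrac32(\al^2-1)N^2.\]
If $x$ is even, then $y_j^4\ge4y_j^2$, and so $N\ge4\al/3$. If $x$ is odd, then $N\ge\al-2/\al$, and so $N\ge\al$. For $N=\al$, the nonnegative numbers $y_j^2-1$ have the same sum and the same sum of squares as they have for $x=v_1$, namely $\al^2-1$ and $(\al^2-1)^2$. Hence only one of them is nonzero, and $x=\pm v_j$ by Lemma~\ref{basic}(iii). \eop

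\section{Cliques and $\boldsymbol{(k,2k)}$ frames}

Fix an index $j$ and change signs of frame vectors so that $(v_i,v_j)=1$ for all $i\ne j$. Let $\Gamma_j$ be the graph on the indices different from $j$ in which $i$ and $l$ are adjacent if $(v_i,v_l)=1$. The $(i,j)$ entry of the equality $(\al I+C)^2=(\al+\be)(\al I+C)$ reads $\sum_{l\ne i,j}C_{il}=\be-\al$. Thus $\Gamma_j$ is regular of degree $(\al+1)(\be-1)/2$. It is in fact strongly regular, and its cliques with $\be$ vertices are known as Delsarte cliques~\cite{BvM}.

\begin{prop}\label{clique}
Suppose $\Gamma_j$ has a family of cliques of size $\be$ such that every edge lies in exactly $\la>0$ of them. Then, for every $x\in L$,
\begin{equation}
N\ge|y_j|\,(\al+1-|y_j|).\label{key}
\end{equation}
If the hypothesis holds for all $j$, then $G$ has property {\rm (M)}.
\end{prop}

{\em Proof.} Every vertex lies in $\rho=\la(\al+1)/2$ cliques of the family, and the family has $\rho\al$ members. For each member $K$ consider the integer $t_K=c_j+\sum_{i\in K}c_i$. We claim that
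\[\sum_Kt_K=\rho\,y_j,\qquad \sum_Kt_K^2=\frac\la2(N+y_j^2).\]
The first equality holds because $y_j=\al c_j+\sum_{i\ne j}c_i$. The two sides of the second are quadratic forms in $c$ with the same matrix. Indeed, for distinct $i,l\neq j$, the entry is $\rho\al$ at $(j,j)$, it is $\rho$ at $(i,j)$ and at $(i,i)$, and at $(i,l)$ it is $\la$ or $0$ according as $i$ and $l$ are adjacent or not. Since $t_K^2\ge|t_K|$, we obtain $N+y_j^2\ge(\al+1)|y_j|$, which is (\ref{key}).

Now let (\ref{key}) hold for all $j$ and let $0<N\le\al$. Then $|y_j|\le\al$ for all $j$ and $y\ne0$. So (\ref{key}) forces $N=\al$ and $|y_j|\in\{0,1,\al\}$ for all $j$. By Lemma~\ref{basic}(iii), the value $\al$ occurs and $x=\pm v_j$ for some $j$. \eop

\bigskip
{\em Proof of Theorem \ref{B}(b).} The Paley frame is indexed by $\bF_{q^2}\cup\{\iy\}$. With $\chi$ the quadratic character of $\bF_{q^2}$, we have $C_{a\iy}=1$, $C_{ab}=\chi(a-b)$, and $\al=\be=q$. All elements of $\bF_q$ are squares in $\bF_{q^2}$. Hence the lines $a+\bF_qb$ with $\chi(b)=1$ are cliques of $\Gamma_\iy$, and each edge lies in exactly one of them. By transitivity, all graphs $\Gamma_j$ are isomorphic. Proposition~\ref{clique} gives (M).

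\medskip
Let now $q=p$ be prime and put $r=(p+1)/2$, so that $k=1+r(p-1)$. Choose a basis $u,w$ of $\bF_{p^2}$ over $\bF_p$ with $\chi(u)=-1$. The vector $v_\iy-\sum_{i=0}^{p-1}v_{iu}$ has squared length $p-2p+p^2-p(p-1)=0$. So the $v_a$ with $a\in\bF_{p^2}$ generate $L$.

Their Gram matrix is diagonalized by the additive characters $\psi$, with the eigenvalues $\mu_\psi=p+\sum_a\chi(a)\psi(a)$. Thus
\begin{equation}
\Big\|\sum_a c_av_a\Big\|^2=\frac1{p^2}\sum_\psi\mu_\psi\Big|\sum_ac_a\psi(a)\Big|^2.\label{four}
\end{equation}
The trivial character has $\mu_\psi=p$. For the other characters, summation over the lines through $0$ shows that $\mu_\psi=2p$ if the kernel of $\psi$ consists of squares and that $\mu_\psi=0$ otherwise. Let $R$ be the set of the $r$ numbers $t\in\{0,\ldots,p-1\}$ with $\chi(w-tu)=1$. Then $\mu_\psi\ne0$ exactly when $(\psi(u),\psi(w))$ is one of the $k$ points
\begin{equation}
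(1,1),\qquad(\zeta,\zeta^t)\quad(\zeta^p=1,\ \zeta\ne1,\ t\in R).\label{pts}
\end{equation}
Map $\bZ[X,Y]$ additively onto $L$ by $X^iY^j\mapsto v_{iu+jw}$. By (\ref{four}), the kernel is the ideal of polynomials vanishing at the points (\ref{pts}). With $\Phi=1+X+\cdots+X^{p-1}$, this ideal contains
\[\prod_{t\in R}(Y-X^t),\qquad X^p-1,\qquad (Y^j-1)\Phi\quad(j\ge1).\]
Reducing by these polynomials in turn, we can write every monomial as an integer combination of the $k$ monomials
\[X^{p-1},\qquad X^iY^j\quad(0\le i\le p-2,\ 0\le j\le r-1).\]
The corresponding frame vectors are therefore a basis of $L$.

\medskip
Let $E$ be the matrix of the values of these monomials at the points (\ref{pts}). Replacing $X^{p-1}$ by $\Phi$ does not change $\det E$. Hence $|\det E|$ is $p$ times the modulus of the determinant of $(\zeta^{tj}\zeta^i)$, with rows $(\zeta,t)$ and columns $(i,j)$. The latter matrix is the product of the block diagonal matrix with the Vandermonde blocks $(\zeta^{tj})_{t,j}$ and the matrix $(\zeta^i)_{\zeta,i}\otimes I_r$. Since $\prod_\zeta|\zeta^t-\zeta^{t'}|=p$ for $t\ne t'$ and $|\det(\zeta^i)|^2=p^{p-2}$, we get
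\[|\det E|^2=p^{2+r(r-1)+r(p-2)}.\]
By (\ref{four}), the Gram determinant of our basis is
\[p^{-2k}\,p\,(2p)^{k-1}|\det E|^2=2^{k-1}p^{(r-1)^2}.\]
Division by $p^k$ gives $(\det\La(G))^2=2^{k-1}p^{-r^2}$, as asserted. \eop

\bigskip
The next two items prove Theorem~\ref{A}(a).

\bigskip
{\bf Dimensions at most 12.} If $\al=3$, then Lemma~\ref{basic} shows that $N\ge3$ for $x\ne0$, and that $N=3$ implies $|y_j|\ge3$ for some $j$ and hence $x=\pm v_j$. If $\al\ge5$ and $k\le12$, then (\ref{par}) leaves only $\al=5$, $\be=3$, that is, $(k,n)=(10,16)$. In this case each $\Gamma_j$ is strongly regular with the parameters $(15,6,1,3)$; see~\cite{BvM}. Every edge lies in exactly one triangle, and Proposition~\ref{clique} applies. \eop

\bigskip
{\bf A (13,26) frame whose lattice is not well-rounded.} Let $s_{ij}$ be the entries of the Latin square
\[\begin{array}{ccccc}
1&2&3&4&5\\ 2&1&4&5&3\\ 3&5&1&2&4\\ 4&3&5&1&2\\ 5&4&2&3&1
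\end{array}\]
We realize the frame of its Latin square graph as follows. Consider the $13$-dimensional space of all triples $t=(t_1,t_2,t_3)$ of vectors in $\bR^5$ with a common coordinate sum $\sigma$, and put
\[\|t\|^2=2(|t_1|^2+|t_2|^2+|t_3|^2)-\sigma^2,\]
where $|\cdot|$ is the usual length. This form is positive definite because $|t_i|^2\ge\sigma^2/5$. Let $e_1,\ldots,e_5$ be the standard basis and let ${\bf 1}$ be its sum. The $26$ vectors
\[v_{ij}=(e_i,e_j,e_{s_{ij}}),\qquad v_\iy=({\bf 1},{\bf 1},{\bf 1})\]
have squared length $5$ and mutual inner products $\pm1$. After normalization they form a $(13,26)$ frame.

Put $z=(0,0,e_1-e_2)$. Then
\[2z=v_{11}+v_{22}-v_{12}-v_{21},\qquad 5z=\sum_{s_{ij}=1}v_{ij}-\sum_{s_{ij}=2}v_{ij}.\]
Consequently $z\in L$, and $\|z\|^2=4$. Lemma~\ref{basic} excludes shorter nonzero vectors, so $d(\La(G))=2/\sqrt5$. The rows, columns, and symbols of the square give cliques of size $5$ that cover each edge of $\Gamma_\iy$ once. If $N=4$, then $y_\iy^2\le20$, and (\ref{key}) forces $y_\iy=0$. Thus {\em all minimal vectors are orthogonal to $v_\iy$.} \eop

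\section{Lattices with only two minimal vectors}

We now complete the proof of Theorem~\ref{A}(b). The frame is of the Steiner type introduced in~\cite{GS,FMT}, and the short vector is produced by reversing one sign in the construction.

\medskip
Let $V=\bF_2^m$ with $m\ge4$ and let $k=2^{m-1}(2^m-1)$. Label an orthonormal basis of $\bR^k$ by the edges of the complete graph on $V$, with some orientation, and write $e_{ab}=-e_{ba}$ for the vector of the edge from $a$ to $b$. For $a\in V$ and a linear form $\ph$ on $V$, put
\[u_{a,\ph}=\sum_{b\ne a}(-1)^{\ph(a+b)}e_{ab}.\]
These $4^m$ vectors have squared length $2^m-1$. Two of them with the same $a$ have inner product $-1$, and two with different $a$ share exactly one coordinate. Fix $z\in V\setminus\{0\}$. Let $v_{a,\ph}=u_{a,\ph}$ for $a\ne0$, and let $v_{0,\ph}$ be $u_{0,\ph}$ with the sign of the coefficient of $e_{0z}$ reversed. The mutual inner products are still $\pm1$. So the normalized $v_{a,\ph}$ form a $(k,4^m)$ frame with $\al=2^m-1$.

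\begin{prop}
The minimal vectors of the lattice $L$ generated by the $v_{a,\ph}$ are $\pm2e_{0z}$.
\end{prop}

{\em Proof.} From $\sum_au_{a,0}=0$ we get $\sum_av_{a,0}=-2e_{0z}$, so $2e_{0z}\in L$. Modulo $2$, each vector of $L$ is the indicator of the set of edges between a subset of $V$ and its complement. Such a set is empty or has at least $2^m-1>4$ elements. A nonzero vector of $L$ with $N\le4$ is therefore of the form $\pm2e_{ab}$.

Let $\{a,b\}\ne\{0,z\}$. There is a two-dimensional subspace $U$ of $V$ such that $a+U\ne b+U$ and the edge $\{0,z\}$ does not join these two cosets. Indeed, if $a+b\ne z$, take $U$ containing $z$ but not $a+b$. If $a+b=z$, then $a,b\neq0$, and we take $U$ meeting the span of $a$ and $b$ trivially. The linear form
\[\ell(x)=\sum_{a'\in a+U}\ \sum_{b'\in b+U}(x,e_{a'b'})\]
takes only the values $0,\pm4$ on the generators of $L$. As $\ell(2e_{ab})=2$, it follows that $2e_{ab}\notin L$. \eop

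\section{Frames from quadrics over $\bF_2$}

It remains to prove Theorem~\ref{B}(a). The rational frames in (T1) were treated in Section~4, and this section deals with (T2).

\medskip
Let $Q$ be a nonsingular quadratic form of Witt index $r\ge2$ on a vector space $V$ over $\bF_2$, so that $\dim V\in\{2r,2r+1,2r+2\}$. Let $B$ be its polar form, let $Z$ be its set of zeros, including $0$, and put $H=((-1)^{B(u,w)})_{u,w\in Z}$. The frames in (T2) and their complements are given by $C=H-I$, with $\be=2^r-1$, and by $C=I-H$, with $\al=2^r-1$.

\begin{thm}\label{quad}
Both frames have property {\rm (M)}.
\end{thm}

{\em Proof.} For $C=H-I$, the graph $\Gamma_0$ is the collinearity graph of the quadric. The maximal totally singular subspaces, with $0$ removed, are cliques of size $\be$. They cover all edges equally often by Witt's theorem, so Proposition~\ref{clique} applies.

\medskip
Let $C=I-H$, so that the $v_u$ have the Gram matrix $2^rI-H$. The space of dimension $2r+2$ contains the other two spaces of Witt index $r$. By Lemma~\ref{basic}(iv), we may assume that $\dim V=2r+2$. Then $n=2^r(2^{r+1}-1)$ and $\be=2^{r+1}+1$. Call the lattice $L_r$. The same Gram matrix makes sense for $r=1$, where $v_u=-v_0$ for all $u\ne0$ and $L_1=\bZ$. We argue by induction and suppose that the nonzero vectors of $L_{r-1}$ have squared length at least $\al'=2^{r-1}-1$.

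\medskip
{\em Projections.} For $a\in V\setminus\{0\}$, let $Z_a$ be the nonempty set of all $u\in Z$ with $u+a\in Z$, that is, with $B(u,a)=Q(a)$. For $u\in Z_a$, put
\[g_u=\tfrac12\big(v_u+(-1)^{Q(a)}v_{u+a}\big).\]
This is the shorter of the two vectors $(v_u\pm v_{u+a})/2$. Let $W_a$ be the span of these $g_u$ and let $\pi_a$ be the orthogonal projection onto $W_a$. The Gram matrix shows that $(g_u,v_w)=0$ for $w\notin Z_a$ and $(g_u,v_w)=(g_u,g_w)$ for $w\in Z_a$. So $\pi_av_w$ equals $0$ or $g_w$, respectively.

For $u_0\in Z$, replacing $Q$ by $Q(u_0+\cdot)$ translates the labels and changes the vectors $v_u$ only by signs. Taking $u_0\in Z_a$, we may thus arrange that $Q(a)=0$. The $g_u$ are then indexed by the zeros of $Q$ in $a^\perp/\langle a\rangle$ and have the Gram matrix of the generators of $L_{r-1}$. Hence $\pi_aL_r$ is isometric to $L_{r-1}$ for every $a\neq 0$.

We claim that $\sum_a\pi_a=\al'\be I$. By translation, it suffices to verify that $\sum_a(\pi_av_0,v_u)=\al'\be(v_0,v_u)$ for $u\in Z$. Only the $a\in Z\setminus\{0\}$ contribute. For $u=0$ the sum is $(n-1)\al'=\al'\be\al$. For $u\ne0$, the term with $a=u$ is $\al'$, the $\al'(\be+1)$ other terms with $B(a,u)=0$ are $-1$, and the rest vanish. The sum is $-\al'\be$, as required.

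Let $x\in L_r\setminus\{0\}$ and $A=\{a:\pi_ax\ne0\}$. Then $A$ is nonempty, and $\al'\be N=\sum_a\|\pi_ax\|^2\ge\al'|A|$. Thus
\begin{equation}
N\ge|A|/\be.\label{NA}
\end{equation}

{\em The size of $A$.} Up to signs, the isometry $I-2\pi_a$ interchanges $v_u$ and $v_{u+a}$ for $u\in Z_a$ and fixes the other $v_u$. It takes a pair of labels with sum $b$ to a pair with sum $b+B(a,b)a$. Hence it maps $W_b$ onto $W_{a+b}$ whenever $B(a,b)=1$, and it fixes $x$ if $a\notin A$. Consequently, if $b\in A$ and $B(a,b)=1$, then $a\in A$ or $a+b\in A$.

Consider the graph on $V\setminus\{0\}$ defined by $B(a,b)=1$. It is regular of degree $2^{2r+1}$, and its other eigenvalues are $\pm2^r$. We have just seen that each vertex in $A$ has at least $2^{2r}$ neighbors in $A$. The Rayleigh quotient of the indicator of $A$ therefore gives
\[2^{2r}\le2^r+\frac{2^{2r+1}-2^r}{2^{2r+2}-1}\,|A|=2^r\Big(1+\frac{|A|}\be\Big).\]
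So $|A|\ge\al\be=n-1$, and $N\ge\al$ by (\ref{NA}). This completes the induction.

\medskip
{\em Equality.} Let $N=\al$. Then $|A|=n-1$, and $x=\sum c_uv_u$ with $\sum c_u$ odd. Put $z=\sum c_uu\in V$. All inner products $(g_u,g_w)$ are odd, so
\[\|\pi_ax\|^2\equiv\sum_{u\in Z_a}c_u\equiv\sum_{u\in Z}c_u\big(1+Q(a)+B(u,a)\big)\equiv1+Q(z+a)+Q(z)\pmod2.\]
Thus $A$ contains every $a\ne0$ with $Q(z+a)=Q(z)$. If $Q(z)=1$, there are $2^{2r+2}-n-1>n-1$ such $a$, which is impossible. Hence $z\in Z$, and after translation by $z$ we have $A=Z\setminus\{0\}$.

If $u,w\in Z$ and $B(u,w)=1$, then $u+w\notin A$, and so $y_u=y_w$. The noncollinearity graph of the quadric is connected. Therefore all $y_u$ with $u\ne0$ equal one odd integer $y_*$. Now $Cy=\be y$ gives $y_0=-\al y_*$, and $x=\pm v_0$ by Lemma~\ref{basic}(iii). \eop

\section{The remaining doubly transitive frames}

{\bf The four sporadic frames.} The $(23,276)$ frame has property (M) by Theorem~\ref{B}(c). It contains the $(22,176)$ frame, to which Lemma~\ref{basic}(iv) applies. The two complements have $\be=5$. For the $(253,276)$ frame, $\Gamma_j$ is the McLaughlin graph. For the $(154,176)$ frame, it is the distance-two graph of the line graph of the Hoffman--Singleton graph. Both graphs are edge-transitive and contain cliques of size $5$; see~\cite{BvM} for these facts. So Proposition~\ref{clique} applies to the family of all such cliques. \eop

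\bigskip
We are left with (T4), and we begin with the complements. Signed incidence matrices as in the next proof were used to construct frames in~\cite{Poly}.

\begin{prop}\label{steiner}
Suppose there is a family of sets of $\be+1$ indices, called blocks, such that any two indices lie in exactly one block. Suppose also that the vectors $v_i$ of each block have mutual inner products $+1$ after sign changes that may depend on the block. Then $G$ has property {\rm (M)}.
\end{prop}

{\em Proof.} Let $U$ be the incidence matrix of indices and blocks with these signs inserted. Every index lies in $(n-1)/\be=\al$ blocks, so $UU'=\al I+C$. For $x\neq0$, the integer vector $t=U'c$ satisfies
\[\|t\|^2=N,\qquad Ut=y,\qquad U'Ut=(\al+\be)t.\]
The matrix $U'U-(\be+1)I$ has zero diagonal and entries $0,\pm1$, and $t$ is an eigenvector of it for the eigenvalue $\al-1$. Looking at a coordinate of $t$ of largest modulus, we see that at least $\al-1$ further coordinates are nonzero. Thus $N\ge\al$.

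If $N=\al$, then $t$ has exactly $\al$ nonzero coordinates, all equal to $\pm1$. Hence $\sum|y_i|\le\al(\be+1)=n+\al-1$. The $y_i$ are odd, and so
\[\al^2-1=\sum(|y_i|-1)(|y_i|+1)\le(\al-1)(\max|y_i|+1).\]
Lemma~\ref{basic}(iii) now gives $x=\pm v_i$ for some $i$. \eop

\bigskip
{\bf The complements of the unitary and Ree frames.} The $q^3+1$ indices are the points of the Hermitian or the Ree unital, whose blocks have size $q+1$. We recall the action of a block stabilizer; see~\cite{HKT,Lu}. In the symmetry group ${\rm PGU}_3(q)$ of the unitary frame, it induces ${\rm PGL}_2(q)$ on the block and is transitive on the other points. In the Ree group, a block is the fixed set of an involution $\tau$. Its stabilizer is the centralizer $\langle\tau\rangle\times{\rm PSL}_2(q)$, which has order $q^3-q$ and acts naturally on the block. If an element of this centralizer fixes a point $i$ outside the block, it lies in the stabilizer of the two points $i$ and $\tau(i)$. That is a cyclic group of order $q-1$ inverted by $\tau$, so there are exactly two such elements. Hence the points outside the block form two orbits of equal size.

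In both cases the stabilizer is transitive on the unordered triples of the block. The product $C_{ij}C_{jl}C_{li}$ is therefore constant on these triples. After sign changes, the inner products within the block are all $+1$ or all $-1$.

Suppose they are $+1$ in the $(q^2-q+1,q^3+1)$ frame, where $\al=q$ and $\be=q^2$. The sum $x$ of the vectors of the block has $N=2q(q+1)$, and $y_i=2q$ on the block. By (\ref{tight}), the mean of $y_i^2$ over the other $q^3-q$ points is $2q$. The stabilizer fixes $x$ up to sign, so $y_i^2$ is constant on its orbits. In the unitary case $2q$ would be a square, and in the Ree case $4q$ would be a sum of two squares. The first is impossible because $q$ is odd, the second because $q$ is an odd power of $3$.

Thus the inner products are $-1$. In the complement, where $\be=q$, they are $+1$, and {\em the complement has property {\rm (M)}} by Proposition~\ref{steiner}. \eop

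\bigskip
{\bf The unitary and Ree frames.} Let now $k=q^2-q+1$, $\al=q$, and $\be=q^2$. Let $p$ be the prime dividing $q$, and let $\cG$ be ${\rm PSU}_3(q)$ or ${}^2G_2(q)$. We bound the length of even vectors by counting the poles of a differential, in the manner of Goppa's bound for geometric codes. For lattices made from divisors of functions, see also~\cite{RT}.

\medskip
The group $\cG$ acts on a smooth projective curve $X$ of genus $g$ over $\bF_Q$, the Hermitian or the Ree curve. Its action on the set $\Omega$ of the $q^3+1$ rational points is the doubly transitive one. We need the following facts. The curve is maximal over a finite field, so its Jacobian has no points of order $p$. There are points $o,\iy\in\Omega$ and functions $h,\xi,\eta$ over $\bF_Q$, regular outside $\iy$, such that
\begin{equation}
{\rm div}\,h=m(o-\iy),\qquad h^Q-h=\eta^e(\xi^Q-\xi),\label{curve}
\end{equation}
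and the zeros of $\xi^Q-\xi$ are simple and are the points of $\Omega_0=\Omega\setminus\{\iy\}$. The parameters are as follows, with $q=3q_0^2$ in the Ree case.
\[\begin{array}{|l|c|c|c|c|}
\hline
 & Q & e & m & 2g\\ \hline
\mbox{Hermitian} & q^2 & q & q+1 & q(q-1)\\
\mbox{Ree} & q & 3q_0 & (q+1)(q+3q_0+1) & 3q_0(q-1)(q+q_0+1)\\ \hline
\end{array}\]
The Hermitian curve is $h^q+h=\xi^{q+1}$, and (\ref{curve}) holds with $\eta=\xi$. On the Ree curve, $h,\xi,\eta$ are Pedersen's functions $w_8,x,w_7$; see~\cite{Ped}, Sections~2 and~4 of~\cite{Ska}, and Lemma~3.1 of~\cite{BLM}. In both cases,
\begin{equation}
M:=\frac{m(Q-1)}2=\frac{q^3+2g-1}2,\qquad 4g\le q^3-q^2.\label{M}
\end{equation}
For $a\in\Omega_0$, let $h_a$ be a translate of $h$ under the stabilizer of $\iy$ that has the divisor $m(a-\iy)$, and put $h_\iy=1$. Let $\chi$ be the quadratic character of $\bF_Q$.

\begin{lem}\label{ident}
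After changing signs of rows and columns of $C$, we have $C_{ba}=\chi(h_a(b))$ for all $b\in\Omega_0$ and $a\in\Omega$.
\end{lem}

{\em Proof.} Call a matrix $K$ indexed by $\Omega$ invariant if it has zeros on the diagonal and $\pm1$ elsewhere, and if for each $\ga\in\cG$ there are signs $\delta_b,\eps_a$ such that $K_{\ga b,\ga a}=\delta_b\eps_aK_{ba}$. We first show that, up to signs of rows and columns, there is at most one invariant matrix besides $J-I$.

The signs belonging to $\ga$ are unique up to a common factor. So the resulting pairs of signed permutation matrices form a central extension of $\cG$ by $\{\pm1\}$. It splits, since $\cG$ is perfect and has a Schur multiplier of odd order. Hence $K$ intertwines two monomial representations, each induced from a $\pm1$-valued character of a point stabilizer. This stabilizer is the semidirect product of a normal subgroup of odd order and a cyclic two-point stabilizer $T$, so it has only one nontrivial character of this kind. Applying a generator of $T$ to the nonzero entry at its two fixed points, we see that the two characters agree. After sign changes, $K$ thus commutes with one of two fixed monomial representations. By double transitivity, each of them determines $K$ up to sign, and the trivial character gives $J-I$.

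The matrix $C$ is invariant, and its singular values distinguish it from $J-I$. Next regard the $h_a$ as sections of ${\mathcal O}(m\iy)$, fix an $\bF_Q$-basis of the fiber at $\iy$, and put $K_{ba}=\chi(h_a(b))$ for $a,b\in\Omega$. The section $h_a$ has the divisor $ma$. So $\cG$ preserves the class of this line bundle and permutes the $h_a$ up to factors in $\bF_Q^*$, and $K$ is invariant. If $K$ were $J-I$ up to signs, then comparing the columns $o$ and $\iy$ would show that $h^{(Q-1)/2}$ is constant on $q^3-1$ points. But this function has degree $M<q^3-1$. Hence $K$ and $C$ agree up to signs. \eop

\begin{lem}\label{goppa}
Let $x\ne0$ be even and write $y=2sw$, where $s\ge1$ is a power of $p$ and $w$ is an integer vector not divisible by $p$. If $s<e$, then
\begin{equation}
q(q+1)N\ge2s\big(q^3-(2g-1)(2s-1)\big).\label{even}
\end{equation}
\end{lem}

{\em Proof.} After applying a symmetry, we may suppose that $p\nmid w_b$ for some $b\in\Omega_0$. We work over the algebraic closure of $\bF_Q$. Put
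\[F_a=\frac{h_a^{(Q-1)/2}-1}{h_a^{(Q-1)/2}+1}\quad(a\in\Omega_0),\qquad F_\iy=\frac{h^Q-h}{h^Q}.\]
Each $F_a-1$ vanishes at $\iy$ to order at least $M$. By (\ref{curve}), for $a\in\Omega_0$ the order of $h_a^Q-h_a$ at a point $P\ne\iy$ is congruent modulo $e$ to $1$ if $P\in\Omega_0$ and to $0$ otherwise. The order of $F_a$ at $P$ is $\chi(h_a(P))$ times this order if $h_a(P)\in\bF_Q^*$, and it is zero otherwise. Thus
\[{\rm div}\,F_a\equiv\sum_{b\in\Omega_0}\chi(h_a(b))\,b\pmod e,\]
and this also holds for $a=\iy$ because $e$ divides $Q$. Since $y\equiv Cc\bmod e$, Lemma~\ref{ident} shows that a suitable product $F=\prod F_a^{\pm c_a}$ satisfies ${\rm div}\,F\equiv\sum_{b\in\Omega_0}\pm y_b\,b\bmod e$. As $ps$ divides $e$, we obtain
\[{\rm div}\,F=sD,\qquad D\equiv\sum_{b\in\Omega_0}\pm2w_b\,b\pmod p.\]
The Jacobian has no $p$-torsion, so $D$ is principal and $F=\Psi^s$ for some function $\Psi$. Since $(\Psi-1)^s=F-1$, the function $\Psi-1$ vanishes at $\iy$ to order at least $M/s$.

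The differential $d\Psi/\Psi$ has simple poles at the $b\in\Omega_0$ with $p\nmid w_b$ and no other poles. In particular it is nonzero, and its divisor has degree $2g-2$. Its order at $\iy$ is at least $M/s-1$. The number of its poles, and hence $\|w\|^2$, is therefore at least $M/s-2g+1$. By (\ref{tight}) we have $q(q+1)N=4s^2\|w\|^2$, and (\ref{M}) gives (\ref{even}). \eop

\begin{thm}
The unitary and the Ree $(q^2-q+1,q^3+1)$ frames satisfy $d(\La(G))=1$. The unitary ones have property {\rm (M)}.
\end{thm}

{\em Proof.} If $x$ is odd, then $N\ge k/q>q-1$, so $N\ge q$. Let $x\ne0$ be even and write $y=2sw$ as in Lemma~\ref{goppa}. The equality $Cw=q^2w$, read at a coordinate of largest modulus, shows that $w$ has at least $q^2+1$ nonzero coordinates. If $3s^2\ge q$, it follows that
\[N\ge\frac{4(q^2+1)}{3(q+1)}>q.\]
Let $3s^2<q$. Then $s<e$, and (\ref{even}) is available. For $s=1$, it gives $N>q$ because $4g\le q^3-q^2$. Let $s\ge3$. In the Hermitian case $s\le q/3$, and so $4gs\le\frac23q^3$. In the Ree case $s\le q_0/3$, and so
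\[4gs\le\tfrac23q(q-1)(q+q_0+1)\le\tfrac23q^2(q+q_0)\le\tfrac{20}{27}q^3.\]
In both cases $4gs<\frac34q^3$, and (\ref{even}) yields $q(q+1)N\ge\frac32q^3$. Again $N>q$. This proves that $d(\La(G))=1$.

\medskip
Finally consider the unitary frame, and assume that $N=q$ and that $x$ is none of the vectors $\pm v_j$. By Lemma~\ref{basic}, the set $T$ of indices with $|y_j|\ge3$ is nonempty and has at most $(q^2-1)/8$ elements. Take $j\in T$ and suppose, without loss of generality, that $y_j\ge3$. Then $\tilde x=x-v_j$ is even and nonzero, and $\|\tilde x\|^2\le2q-6$. The numbers $(\tilde x,v_i)/2$ are $0$ or $\pm1$ for $i\notin T$, and at least $q^2+1$ of them are nonzero. So one of them is $\pm1$, and $\tilde x$ has $s=1$. Now (\ref{even}) gives
\[q(q+1)\|\tilde x\|^2\ge2(q^3-q^2+q+1)>q(q+1)(2q-6),\]
a contradiction. \eop

\medskip
This exhausts the list (T1) to (T4) and proves Theorem~\ref{B}(a).

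\end{document}
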